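\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
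\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A local lemma for homogeneous spaces]
{A local lemma for homogeneous spaces,\\ with applications to geometry and number theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be an irreducible lattice in a semisimple Lie group $G$, and let $X=G/\Gamma$. Take countably many non-quasiunipotent translations of $X$ and an arbitrary set $Z\subset X$ of less than full Hausdorff dimension. We prove that the points whose orbit closures under all these translations are compact and disjoint from $Z$ form a set of full dimension. No smoothness or transversality is required of $Z$, and the translations need not commute. This follows from a Borel--Cantelli type theorem in which the sum of the probabilities has to be small only on each dyadic range of norms. We apply it to geodesics on locally symmetric spaces that avoid any given set of codimension greater than one, and to polynomials whose values at integer points stay away from any given set of dimension less than one.
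\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbits avoiding a given set.}

Throughout the paper $G$ is a connected semisimple Lie group with finite center and no compact factors, $\Gamma\subset G$ is an irreducible lattice, $X=G/\Gamma$, $D=\dim X$, and $m$ is the invariant probability measure on $X$. For $f\in G$ and $Z\subset X$ put
$$E(f,Z)=\big\{x\in X:\overline{\{f^nx:n\ge0\}}\cap Z=\varnothing\big\},$$
and let $E(f,\infty)$ be the set of points with bounded forward orbit. For a one-parameter subgroup $F=\{g_t\}$, the sets $E(F,Z)$ and $E(F,\infty)$ are defined in the same way from the full orbit $Fx$. We call $f$ {\sl non-quasiunipotent} if $\Ad f$ has an eigenvalue of modulus greater than $1$, and we call $F$ so if $g_1$ is. The symbol $\dim$ means Hausdorff dimension. A subset of a manifold is {\sl thick} if it has full dimension in every nonempty open set.

For non-quasiunipotent $f$ almost every orbit is dense, but the exceptions are abundant. Kleinbock and Margulis \cite{KM1} proved that bounded orbits form a thick set. Kleinbock \cite{Kl} proved that $E(f,Z)$ is thick when $Z$ is a compact $C^1$ submanifold transversal to the unstable leaves. Dolgopyat \cite{Do} treated general sets $Z$ of small Hausdorff dimension for several systems with a one-dimensional unstable direction.

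These results concern one map at a time. Two thick sets may be disjoint, and imposing conditions on several maps at once has proved much harder. The model question is Schmidt's conjecture on weighted badly approximable vectors, settled by Badziahin, Pollington and Velani \cite{BPV}. The standard route to such statements is to show that the exceptional set is winning for Schmidt's game, or hyperplane absolute winning (HAW), since these classes consist of thick sets and have a countable intersection property. For bounded orbits of diagonalizable flows the HAW property was conjectured in \cite{AGK1} and has recently been proved by Wu \cite{Wu}; see also \cite{BNY}. An, Guan and Kleinbock \cite[Theorem A1]{AGK2} proved it for $E(f,Z)$ when $Z$ is a $C^1$ submanifold transversal to the directions of {\sl fastest} expansion. They point out that transversality to the unstable leaves does not appear to suffice for winning.

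We show that the intersection property itself needs neither transversality nor smoothness. It depends only on the dimension of $Z$.

\begin{customthm}{A1}\label{A1}
Let $f_1,f_2,\ldots\in G$ be non-quasiunipotent, let $Z_1,Z_2,\ldots$ be subsets of $X$ with $\sup_i\dim Z_i<D$, and let $\Psi_1,\Psi_2,\ldots$ be $C^1$ diffeomorphisms of $X$. Then the set
$$\bigcap_i\Psi_i\big(E(f_i,Z_i)\cap E(f_i,\infty)\big)$$
is thick.
\end{customthm}

\begin{customthm}{A2}\label{A2}
Let $F_1,F_2,\ldots$ be non-quasiunipotent one-parameter subgroups of $G$, and let $Z_1,Z_2,\ldots\subset X$ satisfy $\sup_i\dim(F_iZ_i)<D$; this holds if $\sup_i\dim Z_i<D-1$. Then $\bigcap_i\big(E(F_i,Z_i)\cap E(F_i,\infty)\big)$ is thick.
\end{customthm}

In particular, $Z_i$ in Theorem \ref{A1} may be any countable union of submanifolds of positive codimension. The hypothesis cannot be weakened to $m(Z_i)=0$, because a compact null set can meet every orbit closure (Example \ref{Ex:null}). The conclusion cannot be strengthened to a winning property (Example \ref{Ex:game}).

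Both theorems come from a statement about arbitrary families of translates. Write $\|g\|$ for the operator norm of $\Ad g$ and $Z^{(\delta)}$ for the open $\delta$-neighborhood of $Z$; the metrics are fixed in \S\ref{S:notation}. For $0<\delta\le1$ and $p\ge\delta^D$, say that $Z\subset X$ is {\sl $(p,\delta)$-small} if $m(Z^{(\delta)})\le p$.

\begin{customthm}{A3}\label{A3}
For every nonempty open $V\subset X$ there is $c>0$ with the following property. Let $0<\eps\le1$. For $i$ in a countable set let $a_i\in G$, and let $Z_i\subset X$ be $(p_i,\delta_i)$-small. If the quantity
\begin{equation}\label{E:sigma}
\sigma:=\sup_{k\ge0}\ \sum_{i\,:\,2^k\le\|a_i\|<2^{k+1}}p_i\,\delta_i^{-\eps}
\end{equation}
is at most $c\eps$, then
$$\dim\{x\in V:a_ix\notin Z_i\text{ for all }i\}\ge D-\eps.$$
\end{customthm}

The union bound produces such a point only when the whole sum $\sum_im(Z_i)$ is small. Here that sum may diverge, as in the Lov\'asz local lemma, and no algebraic relation among the $a_i$ is assumed.

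The proof uses a Cantor construction in which the cubes deleted at one level are counted inside ancestors of many earlier levels. This scheme is due to Peres and Schlag \cite{PS} and to \cite{BPV,BV}, and was developed further in \cite{Be,BH}. The difficulty is that the image of a small round cube under $a_i$ is long and thin, so it can lie almost entirely in $Z_i$. Such cubes must be deleted in advance; then so must the cubes that contain too many of them, and so on. For the cusp this hierarchy is controlled by the geometry of numbers \cite{BPV,Be,BNY}, which says nothing about a general target. Our new observation is that each stage of the hierarchy is again the preimage under $a_i$ of a small subset of $X$, whose measure and smoothness scale are polynomially related. Hence one variance estimate, derived from mixing, can be iterated indefinitely (Proposition \ref{P:step}).

The use of mixing is the reason why we restrict to irreducible lattices, whereas \cite{AGK2} allows any discrete subgroup of any Lie group.

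\subsection{Geodesics on locally symmetric spaces.}

Assume that $\Gamma$ is torsion-free, let $K\subset G$ be a maximal compact subgroup, and consider the locally symmetric space $Y=K\backslash X$. Let $S_y(Y)$ be the unit tangent sphere at $y$, and let $\gamma(\xi)$ be the complete geodesic tangent to $\xi$. By \cite[Theorem B1]{AGK2}, a countable subset of $Y\sm\{y\}$ is avoided by the closures of a thick set of geodesics through $y$. We replace countability by the optimal bound on dimension.

\begin{customthm}{B1}\label{B1}
Let $y\in Y$, and let $Z\subset Y\sm\{y\}$ have packing dimension less than $\dim Y-1$. Then the set of $\xi\in S_y(Y)$ for which $\overline{\gamma(\xi)}$ is compact and disjoint from $Z$ is thick in $S_y(Y)$.
\end{customthm}

A small sphere centered at $y$ shows that the inequality has to be strict. When the base point is free, Hausdorff dimension suffices, and one can also prescribe the ergodic submanifold of the unit tangent bundle (see \S\ref{S:geo}).

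\begin{customthm}{B2}\label{B2}
Let $Z\subset Y$ satisfy $\dim Z<\dim Y-1$. Then the set of $\xi$ for which $\overline{\gamma(\xi)}$ is compact and disjoint from $Z$ is thick in every ergodic submanifold.
\end{customthm}

\subsection{Values of polynomials at integer points.}

For a real polynomial $\phi$ on $\RR^n$, $n\ge2$, let $\OO(\phi)=\{\phi\circ g:g\in\SL_n(\RR)\}$; this is a homogeneous manifold. Kleinbock and Weiss \cite{KW} showed that the values of many indefinite binary quadratic forms at nonzero integer points stay away from a given countable set. In \cite[Theorem C]{AGK2} this was extended to generalized indefinite binary forms. These functions are invariant under a diagonal flow with only two exponents, and their sublevel sets are bounded modulo the flow.

For polynomials we allow any exponents and replace boundedness by finiteness of volume. Call $\phi$ {\sl logarithmic} if, in suitable linear coordinates, there is a matrix
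\begin{equation}\label{E:f}
f=\diag(2^{w_1},\ldots,2^{w_n})\ne I,\qquad w_i\in\ZZ,\quad \textstyle\sum_i w_i=0,
\end{equation}
such that $\phi\circ f=\phi$ and every set $\{|\phi|\le M\}$ has finite volume modulo the action of $f$. Examples are all polynomial generalized indefinite binary forms, and all polynomials $P(x_1x_2,x_3,\ldots,x_n)$ for which the sets $\{|P|\le M\}\subset\RR^{n-1}$ have finite volume. Among the latter are
$$x_1^3x_2^3+x_3^3\qquad\text{and}\qquad x_1^3x_2^3+x_3^6,$$
whose zero sets are unbounded modulo $f$.

\begin{customthm}{C}\label{C}
Let $\phi$ be a logarithmic polynomial, and let $A\subset\RR$ satisfy $\dim A<1$. Suppose that $A$ is bounded or that $\phi$ is homogeneous. Then the set
$$\big\{\psi\in\OO(\phi):\overline{\psi(\ZZ^n\sm\{0\})}\cap A=\varnothing\big\}$$
is thick in $\OO(\phi)$.
\end{customthm}

For homogeneous $\phi$ one may take for $A$ the union of the algebraic numbers, the Liouville numbers and the middle third Cantor set. The form $x_1\cdots x_n$ with $n\ge3$ is not logarithmic, and our results do not decide the conjectures of Littlewood and of Cassels and Swinnerton-Dyer. What the method gives for higher rank groups is recorded in Corollary \ref{C:rank}.

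\subsection{Organization of the paper.}

Section \ref{S:main} introduces a class of negligible sets, states the main technical result (Theorem \ref{T:main}) and derives Theorems \ref{A1}--\ref{A3} from it. The analytic input is prepared in \S\ref{S:avg}, and Theorem \ref{T:main} is proved in \S\ref{S:proof}. Sections \ref{S:geo} and \ref{S:forms} contain the applications.

\section{Statement of the main theorem}\label{S:main}

\subsection{Negligible subsets of a manifold}\label{S:negl}

The notions in this subsection are a variant of the Cantor rich and Cantor winning sets of \cite{Be,BH}.

Fix $d\ge1$. Let $\Omega=(\{0,1\}^d)^\NN$, with the uniform product measure $\mu$, and let $\pi:\Omega\to[0,1]^d$ be the map given by binary expansion. A {\sl cylinder of level $k$} is obtained by fixing the first $k$ coordinates. It has measure $2^{-dk}$, and $\pi$ maps it onto a closed dyadic cube of side $2^{-k}$.

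Let $0\le j\le k$ and $q\ge0$. An {\sl obstacle of type $(j,k,q)$} is a union $O$ of cylinders of level $k$ such that
$$\mu(O\cap I)\le q\,\mu(I)\qquad\text{for every cylinder $I$ of level $j$.}$$
The type is regarded as part of the data. Given $b\in\NN$, put
$$j_O=\lfloor j/b\rfloor,\qquad k_O=\lfloor k/b\rfloor+1,\qquad q_O=q.$$
The {\sl $b$-weight} of a set $N\subset\Omega$ is
$$W_b(N)=\inf\ \sup_{\nu\ge1}\ \sum_{O\,:\,k_O=\nu}q_O\,2^{\,k_O-j_O},$$
where the infimum is over countable families of obstacles covering $N$. Clearly $W_b$ is monotone and countably subadditive.

\begin{lemma}\label{L:local}
If $W_b(N)<1$, then $\dim\pi(\Omega\sm N)\ge d-1/b$.
\end{lemma}

\begin{proof}
We first show that $W_b(\Omega)\ge1$. Take a family of obstacles for which all the sums in the definition are at most $1$. Let $S_\nu$ be the complement of the union of the obstacles with $k_O\le\nu$. Then $S_0=\Omega$, and $S_\nu$ is a union of cylinders of level $b\nu$.

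We claim that $\mu(S_\nu)\ge\frac12\mu(S_{\nu-1})$ for all $\nu\ge1$. Assume this for smaller indices, and let $k_O=\nu$. Since $j_O\le\nu-1$ and $S_{j_O}$ is a union of cylinders of level $bj_O$, we get
$$\mu(O\cap S_{\nu-1})\le\mu(O\cap S_{j_O})\le q_O\,\mu(S_{j_O})\le q_O\,2^{\,\nu-1-j_O}\mu(S_{\nu-1}).$$
Summing over these $O$ proves the claim. The nested compact sets $S_\nu$ are therefore nonempty, so the family does not cover $\Omega$.

Now suppose that $\pi(\Omega\sm N)$ has zero $(d-1/b)$-dimensional Hausdorff measure. Then $\Omega\sm N$ can be covered by cylinders of levels $k_1,k_2,\ldots$ with $\sum_l2^{-k_l(d-1/b)}$ arbitrarily small. A cylinder of level $k$ is an obstacle of type $(0,k,2^{-dk})$, and it contributes at most $2\cdot2^{-k(d-1/b)}$ to the weight. Hence $W_b(\Omega\sm N)=0$. This gives $W_b(\Omega)<1$, a contradiction.
\end{proof}

Let $\mathcal M$ be a Riemannian manifold of dimension $d$. A {\sl chart} is a bi-Lipschitz embedding $\psi:[0,1]^d\to\mathcal M$. For $N\subset\mathcal M$ put $W_b(N,\psi)=W_b\big((\psi\circ\pi)^{-1}(N)\big)$. Given $b_0>0$, we say that $N$ is {\sl $b_0$-negligible} if $W_b(N,\psi)=0$ for every integer $b\ge b_0$ and every chart $\psi$. The definition and Lemma \ref{L:local} give:
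\begin{itemize}
\item[(N1)] subsets and countable unions of $b_0$-negligible sets are $b_0$-negligible;
\item[(N2)] $C^1$ diffeomorphisms preserve the class of $b_0$-negligible sets;
\item[(N3)] the complement of a $b_0$-negligible set is thick.
\end{itemize}

\subsection{Unions of translates}\label{S:notation}

Fix a Cartan decomposition $\Lg=\Lk\oplus\Lp$ of the Lie algebra of $G$, and let $K$ be the corresponding maximal compact subgroup. Give $\Lg$ the inner product defined by the Killing form and the Cartan involution. This determines the norm $\|g\|\ge1$, a right invariant metric on $G$, and a metric on $X$. Let $B(r)$ be the open ball of radius $r$ about $1_G$. Then
\begin{equation}\label{E:metric}
Z^{(r)}=B(r)Z,\qquad gB(r)g^{-1}\subset B(\|g\|r),\qquad \|k\|=1\ \text{ for }k\in K.
\end{equation}

\begin{theorem}\label{T:main}
There are constants $\kappa\ge1$ and $\beta>0$, depending only on $X$, with the following property. Let $H$ be either $G$ or $K$, let $\psi$ be a chart of $H$, and let $x\in X$. Then there is $C=C(\psi,x)$ such that for all $\eps$, $a_i$, $Z_i$, $p_i$, $\delta_i$ as in Theorem \ref{A3}, with any value of the quantity $\sigma$ in \eqref{E:sigma}, one has
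$$W_b\big(\{h\in H:a_ihx\in Z_i\text{ for some }i\},\psi\big)\le C\,b\,\sigma\qquad\forall\,b\ge\kappa/\eps.$$
In the case $H=K$ we assume in addition that $\delta_i\ge2\|a_i\|^{-\beta}$ for all $i$.
\end{theorem}

Every chart of $X$ lifts to a chart of $G$. So the case $H=G$ gives the same bound for $W_b\big(\bigcup_ia_i^{-1}Z_i,\psi\big)$ when $\psi$ is a chart of $X$.

\subsection{Proofs of Theorems \ref{A1}--\ref{A3} from Theorem \ref{T:main}}

\begin{proof}[Proof of Theorem \ref{A3}]
Take a chart with image in $V$, and let $b=\lceil\kappa/\eps\rceil\le2\kappa/\eps$. If $c<1/(2\kappa C)$, then $Cb\sigma<1$. Now apply Lemma \ref{L:local}, noting that $1/b\le\eps$.
\end{proof}

If $f$ is non-quasiunipotent, the Jordan normal form gives $\|f^n\|\asymp(n+1)^s\rho^n$ for $n\ge0$, with $s\ge0$ and $\rho>1$. Hence
\begin{equation}\label{E:lac}
\sup_{k\ge0}\#\{n\ge0:2^k\le\|f^n\|<2^{k+1}\}<\infty.
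\end{equation}
Since $|\det\Ad f|=1$, the element $f^{-1}$ is non-quasiunipotent as well.

For $0<\tau<1$, let $X_\tau$ be the complement of a compact set so large that $m(X_\tau^{(1)})\le\tau^D$. Thus $X_\tau$ is $(\tau^D,\tau)$-small.

\begin{proposition}\label{P:negl}
Let $f\in G$ be non-quasiunipotent, and let $0<\eps\le1$.
\begin{itemize}
\item[(1)] If $\dim Z<D-\eps$, then the complement of $E(f,Z)\cap E(f,\infty)$ is $(\kappa/\eps)$-negligible in $X$.
\item[(2)] Let $x\in X$, and suppose that $m(Z^{(\delta)})=o(\delta^\eps)$ as $\delta\to0$. Then the set of $k\in K$ for which the sequence $(f^nkx)_{n\ge0}$ is unbounded, or has a subsequence converging to a point of $Z$, is $(\kappa/\eps)$-negligible in $K$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Cover $Z$ by open balls $B_l$ of radii $\delta_l\le1$ with $\sum_l\delta_l^{D-\eps}<\tau$. Each $B_l$ is $(C_0\delta_l^D,\delta_l)$-small, with $C_0$ depending only on $X$. Form the family in which every $f^n$, $n\ge0$, is paired with every $B_l$ and with $X_\tau$. By \eqref{E:lac} it has $\sigma=O(\tau)$. An orbit that misses the open set $X_\tau\cup\bigcup_lB_l$ has compact closure disjoint from $Z$. Apply Theorem \ref{T:main} and let $\tau\to0$.

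(2) The set $Z^{(\tau)}$ is $(p,\tau)$-small with $p=m(Z^{(2\tau)})+\tau^D=o(\tau^\eps)$. Pair $Z^{(\tau)}$ and $X_\tau$ with every $f^n$ such that $\tau\ge2\|f^n\|^{-\beta}$; this omits only finitely many $n\ge0$. A sequence of the kind in question enters $Z^{(\tau)}\cup X_\tau$ infinitely often. Since $\sigma\to0$ as $\tau\to0$, the case $H=K$ of Theorem \ref{T:main} finishes the proof.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{A1} and \ref{A2}]
For Theorem \ref{A1}, choose $\eps\in(0,1]$ with $\dim Z_i<D-\eps$ for all $i$, and combine Proposition \ref{P:negl}(1) with (N1)--(N3).

If $F=\{g_t\}$, then $\overline{Fx}=\bigcup_{0\le t\le1}g_t\overline{\{g_nx:n\in\ZZ\}}$. So Theorem \ref{A2} follows from Theorem \ref{A1} applied to the time $\pm1$ maps of $F_i$ and the sets $F_iZ_i$.
\end{proof}

Here are two more consequences of Theorem \ref{A3}. The first applies to certain sets of full dimension.

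\begin{corollary}
Suppose that $\liminf_{\delta\to0}m(Z^{(\delta)})\log(1/\delta)=0$. Then $E(f_1,Z)\cap\cdots\cap E(f_l,Z)$ is thick for any non-quasiunipotent $f_1,\ldots,f_l\in G$.
\end{corollary}

\begin{proof}
The set $Z^{(\delta/2)}$ is $(p,\delta/2)$-small with $p=m(Z^{(\delta)})+\delta^D$. Pair it with all $f_i^n$, $n\ge0$, and take $\eps=1/\log(1/\delta)$. Then $\sigma=O(p)$, so $\sigma/\eps\to0$ along a sequence $\delta\to0$.
\end{proof}

The second is an analogue, for arbitrary targets, of the lower bounds in Littlewood-type problems found in \cite{BM,BV}. The Borel--Cantelli lemma gives its conclusion only for $\theta>r/\eta$.

\begin{corollary}\label{C:rank}
Let $\Delta\cong\ZZ^r$ be a discrete subgroup of $\exp\La$, where $\La\subset\Lp$ is an abelian subspace. Suppose that $m(Z^{(\delta)})=O(\delta^\eta)$ with $0<\eta\le D$, and let $\theta>(r-1)/\eta$. Then the set of $x\in X$ with
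$$\inf_{a\in\Delta}(1+\log\|a\|)^{\theta}\dist(ax,Z)>0$$
is thick.
\end{corollary}

\begin{proof}
Pair $a\in\Delta$ with $Z^{(\delta_a)}$, where $\delta_a=\tau(1+\log\|a\|)^{-\theta}$. The $k$th dyadic range contains $O((1+k)^{r-1})$ elements of $\Delta$. For every small enough $\eps>0$ we have $\theta(\eta-\eps)\ge r-1$, and so $\sigma=O(\tau^{\eta-\eps})$. Let $\tau\to0$.
\end{proof}

\subsection{Two examples}

\begin{example}\label{Ex:null}
Let $X$ be compact, let $f$ be non-quasiunipotent, fix $x_0\in X$, and put
$$Z=\{x\in X:\dist(f^nx,x_0)\ge\dist(x,x_0)\ \ \forall\,n\ge0\}.$$
This set is compact. It is null, because no point of $Z\sm\{x_0\}$ has a dense orbit. In any forward orbit closure, a point nearest to $x_0$ belongs to $Z$. Hence $E(f,Z)=\varnothing$.
\end{example}

\begin{example}\label{Ex:game}
Consider Schmidt's game with parameters $(\alpha,\alpha')$, $\alpha'\le1/2$, in a coordinate patch of $X$. At each turn Bob can choose his next center from a net of at most $(C/\alpha)^D$ points in his previous ball, whatever Alice does. The outcome then lies in a set $Z_\alpha$ of dimension at most $D\log(C/\alpha)/\log(1/\alpha\alpha')$. Given $\eta>0$, choose $\alpha'=\alpha'(\alpha)$ so that this is at most $\eta$. Then $Z=\bigcup_{l\ge2}Z_{1/l}$ has dimension at most $\eta$ and meets every winning set. As $E(f,Z)\cap Z=\varnothing$, the set $E(f,Z)$ is not winning.
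\end{example}

\section{Averages over conjugated balls}\label{S:avg}

In this section $H$ is $G$ or $K$, $d=\dim H$, $\lambda$ is a Haar measure on $H$, and $B_H(r)=B(r)\cap H$. Thus $\lambda(B_H(r))\asymp r^d$ for $r\le1$. Let $\lambda_r$ be the restriction of $\lambda$ to $B_H(r)$, normalized to have mass $1$. Implied constants depend only on $X$ unless indicated otherwise.

Fix a maximal abelian subspace $\La\subset\Lp$ and a positive Weyl chamber $\La^+$. Let $\Ln$ and $\Ln^-$ be the sums of the positive and of the negative restricted root spaces, and let $\Lq$ be the sum of $\Ln^-$ and the centralizer of $\La$. Then $\Lg=\Ln\oplus\Lq=\Lk+\Lq$. Every $a\in G$ can be written as
\begin{equation}\label{E:cartan}
a=k_1a_0k_2,\qquad k_1,k_2\in K,\quad a_0\in\exp\overline{\La^+}.
\end{equation}
The operator $\Ad a_0$ does not increase lengths on $\Lq$, and it acts as the scalar $\|a\|$ on some root space $\Lg_\alpha\subset\Ln$.

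\subsection{Mixing}

For a smooth function $\varphi$ on $X$, let $\|\varphi\|_\ell$ be the largest supremum norm of its derivatives of order at most $\ell$ along a fixed basis of $\Lg$. The only dynamical fact we need is the following: there are $\gamma>0$ and $\ell\in\NN$ such that
\begin{equation}\label{E:mix}
\Big|\int_X\varphi_1(gy)\varphi_2(y)\,dm(y)-m(\varphi_1)m(\varphi_2)\Big|\ll\|g\|^{-\gamma}\|\varphi_1\|_\ell\|\varphi_2\|_\ell
\end{equation}
for all $g\in G$ and all smooth $\varphi_1,\varphi_2$. This is \cite[Corollary 3.5]{KM2} combined with the strong spectral gap for irreducible lattices; for the latter see \cite[Theorem 1.12]{KM2} and \cite[\S1]{KS}.

For any $Z\subset X$ and $0<\delta\le1$ there is a smooth function $\varphi$ with
\begin{equation}\label{E:smooth}
1_Z\le\varphi\le1_{Z^{(\delta)}},\qquad\|\varphi\|_\ell\ll\delta^{-\ell}.
\end{equation}
It is obtained by convolving $1_{Z^{(\delta/2)}}$ with a bump function supported in $B(\delta/2)$.

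\subsection{A Lie-theoretic lemma}

\begin{lemma}\label{L:conj}
There are $r_*\in(0,1)$ and $\gamma'>0$ such that if $a\in G$, $0<r\le r_*$ and $L:=r\|a\|\ge1$, then
\begin{itemize}
\item[(1)] $\|aha^{-1}\|\ll L^D$ for all $h\in B_H(r)$;
\item[(2)] $\int\|aha^{-1}\|^{-\gamma}\,d\lambda_r(h)\ll L^{-\gamma'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugation by $K$ preserves $\|\cdot\|$ and $\lambda_r$, so we may assume that $a=a_0$ in \eqref{E:cartan}. For small $r_*$, every $h\in B_H(r)$ has the form $\exp(\xi)\exp(\zeta)$ with $\xi\in\Ln$, $\zeta\in\Lq$ and $|\xi|,|\zeta|\ll r$. Since $\operatorname{Lie}(H)+\Lq=\Lg$, the map $h\mapsto\xi$ is a submersion at the identity. So the distribution of $\xi$ under $\lambda_r$ has density $\ll r^{-\dim\Ln}$.

Put $\xi'=(\Ad a)\xi$. As $|(\Ad a)\zeta|\ll1$, we have $\|aha^{-1}\|\asymp\|\exp\xi'\|$. The operator $\ad\xi'$ is nilpotent, so each of $\ad\xi'$ and $\Ad\exp\xi'$ is a fixed polynomial of degree less than $D$ in the other. Therefore
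$$\|\exp\xi'\|\ll(1+|\xi'|)^D,\qquad|\xi'|\ll\|\exp\xi'\|^D.$$
Since $|\xi'|\ll L$, the first inequality gives (1).

Now suppose that $\|aha^{-1}\|\le L^{1/(2D)}$. By the second inequality $|\xi'|\ll L^{1/2}$. Hence the $\Lg_\alpha$-component of $\xi$ has length $\ll L^{1/2}/\|a\|=rL^{-1/2}$. This event has $\lambda_r$-measure $\ll L^{-1/2}$. So (2) holds with $\gamma'=\min\{1/2,\gamma/(2D)\}$.
\end{proof}

\subsection{The inductive step}

The next proposition says that the points from which a small set is seen too often form a smaller set of the same kind.

\begin{proposition}\label{P:step}
There are constants $A,B\ge2$ with the following property. Let $Z\subset X$ be open and $(p,\delta)$-small, with $\delta\le1/2$. Let $a\in G$ satisfy $\|a\|\ge\delta^{-2A}$, and put $r=\delta^{-A}/\|a\|$. Then there is an open $(p\delta,\delta^B)$-small set $Z'\subset X$ such that
\begin{equation}\label{E:step}
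\lambda_r\{h:aha^{-1}y\in Z\}\le3p\qquad\forall\,y\in X\sm Z'.
\end{equation}
\end{proposition}

\begin{proof}
We take $A$ so large that $2^{1-A}\le r_*$. Then $2r\le2\delta^A\le r_*$, and $L=r\|a\|=\delta^{-A}$. Let $\varphi$ be as in \eqref{E:smooth}, so that $m(\varphi)\le p$. Define
$$\Phi(y)=\int\varphi(aha^{-1}y)\,d\lambda_r(h),\qquad Z'=\{y\in X:\Phi(y)>3p\}.$$
Then $Z'$ is open and \eqref{E:step} holds. It remains to prove that $Z'$ is small.

If $h_1,h_2$ are independent with law $\lambda_r$, then the law of $h_1h_2^{-1}$ is at most a constant times $\lambda_{2r}$. So \eqref{E:mix} and Lemma \ref{L:conj}(2) give
$$\int_X\big(\Phi-m(\varphi)\big)^2dm\ll\delta^{-2\ell}\iint\|ah_1h_2^{-1}a^{-1}\|^{-\gamma}\,d\lambda_r(h_1)\,d\lambda_r(h_2)\ll\delta^{A\gamma'-2\ell}.$$
By Chebyshev's inequality and the bound $p\ge\delta^D$,
$$m\{\Phi>2p\}\ll\delta^{A\gamma'-2\ell-2D}.$$
Since $\delta\le1/2$, we can fix $A$ so large that this yields
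\begin{equation}\label{E:cheb}
m\{\Phi>2p\}\le\delta^{D+1}\le p\delta.
\end{equation}

Next let $u\in B(\delta^B)$, and let $g=aha^{-1}$ with $h\in B_H(r)$. By \eqref{E:metric} and Lemma \ref{L:conj}(1), $\dist(guy,gy)\ll\delta^{B-AD}$ for all $y\in X$. Hence
$$|\Phi(uy)-\Phi(y)|\ll\delta^{B-AD-\ell}.$$
Fix $B$ so large that the left side is at most $\delta^D\le p$. Then the $\delta^B$-neighborhood of $Z'$ lies in $\{\Phi>2p\}$, and \eqref{E:cheb} bounds its measure by $p\delta$. Finally $(\delta^B)^D\le\delta^{D+1}\le p\delta$.
\end{proof}

We choose $A$ and $B$ to work for both $H=G$ and $H=K$, and set
\begin{equation}\label{E:const}
\beta=\min\Big\{\frac1A,\ \frac{\gamma}{2D+2\ell}\Big\},\qquad\kappa=\frac{6B^2}{\beta}.
\end{equation}

\subsection{An estimate at unit scale}

The iteration of Proposition \ref{P:step} will be stopped by means of the following lemma.

\begin{lemma}\label{L:top}
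Let $Q\subset H$ be compact, $x\in X$, $a\in G$, and let $Z$ be open and $(p,\delta)$-small. If $H=K$, assume that $\delta\ge\|a\|^{-\beta}$. Then
$$\lambda\{h\in Q:ahx\in Z\}\ll_{Q,x}p.$$
\end{lemma}

\begin{proof}
For $H=G$ this follows from the invariance of $m$, because the map $Q\to X$, $h\mapsto hx$, has bounded multiplicity.

For $H=K$ we use the thickening argument of Margulis, as in \cite{KM1}. We may assume that $Q=K$ and $\lambda(K)=1$. Replacing $Z$ by $k_1^{-1}Z$, we may also assume that $a=a_0$ in \eqref{E:cartan}. Let
$$P=\{\exp\zeta:\zeta\in\La\oplus\Ln^-,\ |\zeta|<\delta/2\},$$
so that $aPa^{-1}\subset B(\delta/2)$. By the Iwasawa decomposition there is a smooth right $K$-invariant function $\rho\ge0$ on $G$, supported in $PK$ and of integral $1$, whose derivatives of order at most $\ell$ are $\ll\delta^{-D-\ell}$. Here the Haar measure of $G$ is normalized to agree locally with $m$. The function $\tilde\rho(y)=\sum_{g:\,gx=y}\rho(g)$ on $X$ has $m(\tilde\rho)=1$ and $\|\tilde\rho\|_\ell\ll_x\delta^{-D-\ell}$.

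Take $\varphi$ with $1_{Z^{(\delta/2)}}\le\varphi\le1_{Z^{(\delta)}}$ and $\|\varphi\|_\ell\ll\delta^{-\ell}$. If $akx\in Z$, then $\varphi(aukx)=1$ for all $u\in P$. Therefore
\begin{align*}
\lambda\{k\in K:akx\in Z\}&\le\int_G\rho(g)\int_K\varphi(agkx)\,d\lambda(k)\,dg=\int_X\varphi(ay)\tilde\rho(y)\,dm(y)\\
&\le p+O_x\big(\|a\|^{-\gamma}\delta^{-D-2\ell}\big)
\end{align*}
by \eqref{E:mix}. By \eqref{E:const} we have $\|a\|^{-\gamma}\le\delta^{2D+2\ell}$, so the error term is $O_x(\delta^D)=O_x(p)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Fix $H$, $\psi$ and $x$. In this section implied constants may depend on them and on $X$, but on nothing else. Put $\chi=\psi\circ\pi:\Omega\to H$. Since $\psi$ is bi-Lipschitz, there is $\Lambda\ge1$ such that $\chi_*\mu\le\Lambda\lambda$ and $\chi$ maps each cylinder of level $j$ to a set of diameter less than $\Lambda2^{-j}$. For $0<r\le1$ let $J(r)$ be the least integer $j$ with $\Lambda2^{-j}\le r$. Then $J(r)\ge0$ and
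\begin{equation}\label{E:J}
J(r)=\log_2(1/r)+O(1).
\end{equation}

\subsection{Covering one translate by obstacles}

\begin{lemma}\label{L:cover}
Let $a\in G$, $s=\log_2\|a\|$, and let $Z$ be $(p,\delta)$-small. If $H=K$, assume that $\delta\ge2\|a\|^{-\beta}$. Define
$$\delta_0=\delta/2,\quad p_0=p,\qquad\delta_{t+1}=\delta_t^B,\quad p_{t+1}=p_t\delta_t.$$
Then $\{\omega\in\Omega:a\chi(\omega)x\in Z\}$ is covered by finitely many obstacles $O_0,\ldots,O_n$ whose types $(j_t,k_t,q_t)$ satisfy
\begin{equation}\label{E:types}
q_t\ll p_t,\qquad\max\{|j_t-s|,|k_t-s|\}\le\frac B\beta\log_2\frac1{\delta_t}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge0$ be the least integer with $\delta_{n+1}<\|a\|^{-\beta}$. For $0\le t<n$ we then have $\|a\|\ge\delta_t^{-B/\beta}\ge\delta_t^{-2A}$. The set $Z_0=Z^{(\delta_0)}$ is open and $(p_0,\delta_0)$-small. Applying Proposition \ref{P:step} $n$ times, we obtain open $(p_t,\delta_t)$-small sets $Z_t$, $0\le t\le n$, such that
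\begin{equation}\label{E:chain}
\lambda_{r_t}\{h:aha^{-1}y\in Z_t\}\le3p_t\qquad\forall\,y\notin Z_{t+1},\quad0\le t<n,
\end{equation}
where $r_t=\delta_t^{-A}/\|a\|$. Put also $r_{-1}=\delta_0/\|a\|$. Then $r_{-1}<r_0<\cdots<r_{n-1}\le1$.

For $0\le t\le n$ let
$$V_t=\{\omega\in\Omega:a\chi(\omega)x\in Z_t\},$$
and let $U_t$ be the union of the cylinders of level $k_t:=J(r_{t-1})$ that are contained in $V_t$. Define
$$O_t=U_t\sm U_{t+1}\quad(0\le t<n),\qquad O_n=U_n.$$
These sets cover $U_0$. If $a\chi(\omega)x\in Z$, and $\omega'$ lies in the same cylinder of level $k_0$ as $\omega$, then $a\chi(\omega')x$ is at distance less than $\|a\|r_{-1}=\delta_0$ from $Z$. Hence $\omega\in U_0$, and the $O_t$ cover the required set.

Let $t<n$. Since $k_{t+1}\le k_t$, the set $O_t$ is a union of cylinders of level $k_t$. Put $j_t=k_{t+1}=J(r_t)$, and let $I$ be a cylinder of level $j_t$ that meets $O_t$. Then $I\not\subset V_{t+1}$, so there is $h_0\in\chi(I)$ with $y:=ah_0x\notin Z_{t+1}$. We have $\chi(I)\subset B_H(r_t)h_0$ and $ahh_0x=aha^{-1}y$. So \eqref{E:chain} gives
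$$\mu(I\cap O_t)\le\mu(I\cap V_t)\le\Lambda\,\lambda\{h\in B_H(r_t):aha^{-1}y\in Z_t\}\ll p_t\,r_t^d\ll p_t\,\mu(I).$$
Thus $O_t$ is an obstacle of type $(j_t,k_t,q_t)$ with $q_t\ll p_t$.

Now let $t=n$. If $H=K$, then $\delta_n\ge\|a\|^{-\beta}$: this is the hypothesis when $n=0$, and it follows from the minimality of $n$ otherwise. So in both cases Lemma \ref{L:top} gives $\mu(O_n)\le\mu(V_n)\ll p_n$. Thus $O_n$ is an obstacle of type $(j_n,k_n,q_n)$ with $j_n=0$ and $q_n\ll p_n$.

It remains to check the levels. By \eqref{E:J},
$$J(r_{-1})=s+\log_2\frac1{\delta_0}+O(1),\qquad J(r_t)=s-A\log_2\frac1{\delta_t}+O(1)\quad(0\le t<n).$$
The choice of $n$ gives $|j_n-s|=s<(B/\beta)\log_2(1/\delta_n)$. Since $A\le B/\beta$ and the $\delta_t$ decrease, \eqref{E:types} follows.
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $b\ge\kappa/\eps$, and consider the obstacles of Lemma \ref{L:cover}. Write $e_t$ for the right side of the second inequality in \eqref{E:types}. For $O=O_t$ we have
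$$k_O-j_O\le2e_t/b+2,\qquad|k_O-s/b|\le e_t/b+1.$$
By \eqref{E:const}, $3B/(\beta b)\le\eps/(2B)$. Hence
$$q_O\,2^{\,k_O-j_O}\le q_t\,2^{\,3e_t/b+3}\,2^{-|k_O-s/b|}\ll p_t\,\delta_t^{-\eps/(2B)}\,2^{-|k_O-s/b|}.$$
For $t=0$ we have $p_0\delta_0^{-\eps/(2B)}\le2p\delta^{-\eps}$. For $t\ge1$ we have $p_t\le p\delta_{t-1}$ and $\delta_t=\delta_{t-1}^B$, so
$$p_t\delta_t^{-\eps/(2B)}\le p\,\delta_{t-1}^{1/2}\le p\,2^{-2^{t-2}}.$$
Summing over $t$, we obtain for every $\nu\ge1$
\begin{equation}\label{E:one}
\sum_{t\,:\,k_{O_t}=\nu}q_{O_t}\,2^{\,k_{O_t}-j_{O_t}}\ll p\,\delta^{-\eps}\,2^{-|\nu-s/b|}.
\end{equation}

Now apply Lemma \ref{L:cover} to every pair $(a_i,Z_i)$ and collect all the resulting obstacles. Group the indices $i$ according to the integer part $k$ of $\log_2\|a_i\|$. By \eqref{E:one} and \eqref{E:sigma},
$$\sum_{O\,:\,k_O=\nu}q_O\,2^{\,k_O-j_O}\ll\sigma\sum_{k\ge0}2^{-|\nu-k/b|}\ll b\,\sigma$$
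for every $\nu\ge1$. This is the required bound.
\end{proof}

\section{Geodesic flows on locally symmetric spaces}\label{S:geo}

Let $\varpi:X\to Y=K\backslash X$ be the projection. It is a smooth fiber bundle with compact fiber $K$. Let $\Lp_1$ be the unit sphere of $\Lp$ for the metric of $Y$. For $v\in\Lp_1$, let $K_v$ be the centralizer of $v$ in $K$, and put $F_v=\exp(\RR v)$. The unit speed geodesics of $Y$ are the curves $t\mapsto\varpi(\exp(tv)x)$ with $v\in\Lp_1$ and $x\in X$. For fixed $v$, their initial vectors form a submanifold $\mathcal E_v\cong K_v\backslash X$ of the unit tangent bundle. These are the {\sl ergodic submanifolds}.

We will use the following remark: a surjective submersion maps thick sets to thick sets. Indeed, it is locally a coordinate projection, and $\dim(S\times\RR^l)=\dim S+l$ for every nonempty set $S$.

\begin{proof}[Proof of Theorem \ref{B2}]
We have $\dim\varpi^{-1}(Z)\le\dim Z+\dim K<D-1$. By Theorem \ref{A2}, the set $E\big(F_v,\varpi^{-1}(Z)\big)\cap E(F_v,\infty)$ is thick in $X$. Its image in $\mathcal E_v$ is thick and consists of vectors with the required property.
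\end{proof}

\begin{proof}[Proof of Theorem \ref{B1}]
By the definition of packing dimension there is $\eps\in(0,1]$ such that $Z$ is a countable union of bounded sets $Z_l$, each of upper box dimension less than $\dim Y-1-\eps$. Fix $x\in\varpi^{-1}(y)$ and $v\in\Lp_1$, and write $g_t=\exp(tv)$. The sets
$$\tilde Z_l=\bigcup_{0\le t\le1}g_t\,\varpi^{-1}(Z_l)$$
are bounded and have upper box dimension less than $D-\eps$. Hence $m(\tilde Z_l^{(\delta)})=o(\delta^\eps)$.

Apply Proposition \ref{P:negl}(2) to $g_{\pm1}$ and to all the $\tilde Z_l$. By (N1) and (N3) there is a thick set of $k\in K$ for which $(g_nkx)_{n\in\ZZ}$ is bounded and has no limit point in $\bigcup_l\tilde Z_l$ as $|n|\to\infty$. For such $k$ the geodesic $\varpi(g_tkx)$ is bounded. It also has no limit point in $Z$ as $|t|\to\infty$: otherwise $g_{t_i}kx$ would converge to a point of some $\varpi^{-1}(Z_l)$ along a sequence $|t_i|\to\infty$, and then $g_{\lceil t_i\rceil}kx$ would accumulate in $\tilde Z_l$.

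Identify $S_y(Y)$ with $\Lp_1$ by means of $x$. The geodesic above then has initial vector $(\Ad k^{-1})v$. Let $S\subset\Lp_1$ be the set of initial vectors of bounded geodesics with no limit point in $Z$. We have shown that $S$ is thick in every $K$-orbit in $\Lp_1$.

We pass to the whole sphere as in \cite[\S5.2]{AGK2}. Let $M$ be the centralizer of $\La$ in $K$. The map $(kM,v)\mapsto(\Ad k)v$ is a diffeomorphism from $K/M\times(\La^+\cap\Lp_1)$ onto a dense open subset of $\Lp_1$. By Marstrand's slicing theorem \cite[Lemma 1.4]{KM1}, $S$ is thick in $\Lp_1$.

It remains to discard the geodesics that meet $Z$ at a finite time. This time is nonzero because $y\notin Z$. In the universal cover, radial projection to the unit sphere at a lift of $y$ is locally Lipschitz away from that lift. So the initial vectors of these geodesics form a set of dimension at most $\dim Z<\dim S_y(Y)$. Removing them from $S$ leaves a thick set.
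\end{proof}

\section{Values of polynomials at integer points}\label{S:forms}

\subsection{A volume estimate}

Let $\phi$ be a logarithmic polynomial, and let $e$ be its degree; note that $e\ge1$. Replacing $\phi$ by another element of $\OO(\phi)$, we may assume that it is invariant under the matrix $f$ of \eqref{E:f} in the standard coordinates. Put
$$|v|_+=\max_{w_i>0}|v_i|^{1/w_i},$$
so that $|fv|_+=2|v|_+$, and let
$$\mathcal D=\{v:1\le|v|_+<2\},\qquad\mathcal D'=\{v:1/2\le|v|_+<4\}.$$
Outside the proper subspace $V_0=\{v:|v|_+=0\}$, the set $\mathcal D$ is a fundamental domain for $f$, and $\mathcal D'$ is the union of three of its translates. So $\mathcal D'\cap\{|\phi|\le M\}$ has finite volume for every $M$.

\begin{lemma}\label{L:vol}
For every $M\ge1$ there are $C_M,\eta>0$ such that for all $R\ge1$ and all Borel sets $E\subset[-M,M]$, of Lebesgue measure $|E|$,
$$\vol\{v\in\mathcal D':R/4\le\|v\|\le4R,\ \phi(v)\in E\}\le C_M\big(|E|/R\big)^\eta.$$
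If $\phi$ is homogeneous, then $\eta$ can be taken independent of $M$.
\end{lemma}

\begin{proof}
The function $T(R)=\vol\{v\in\mathcal D':\|v\|\ge R,\ |\phi(v)|\le M\}$ is finite and tends to $0$. By the theorem of Comte, Lion and Rolin \cite{CLR}, the finite volumes of the members of a semialgebraic family are given by a polynomial in globally subanalytic functions of the parameter and their logarithms. So $T(R)$ either vanishes for large $R$, or is asymptotic to $cR^{u}(\log R)^l$ with $c>0$ and an integer $l\ge0$. In the second case $u<0$. Hence the volume in the lemma is $\ll_MR^{-\eta_1}$ for some $\eta_1>0$.

If $\phi$ is homogeneous, then $\{|\phi|\le M\}$ is a dilate of $\{|\phi|\le1\}$, and any dilate of $\mathcal D'$ is covered by finitely many sets $f^k\mathcal D'$. So in this case the same $\eta_1$ works for all $M$.

For a second bound, choose a direction in which the top degree part of $\phi$ does not vanish. On each line in this direction $\phi$ is a polynomial $P(t)$ of degree $e$ with a fixed leading coefficient. If $e\ge2$, the set $\{|P'|\le u\}$ has measure $\ll u^{1/(e-1)}$, and the set $\{|P'|>u,\ P\in E\}$ has measure at most $e|E|/u$. Optimizing in $u$ gives $|P^{-1}(E)|\ll|E|^{1/e}$, which also holds for $e=1$. So the volume in the lemma is $\ll R^{n-1}|E|^{1/e}$.

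Taking a weighted geometric mean of the two bounds, with a small weight on the second, proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Now let $X=\SL_n(\RR)/\SL_n(\ZZ)$ be the space of unimodular lattices in $\RR^n$, so that $D=n^2-1$.

\begin{proposition}\label{P:forms}
Under the assumptions of Theorem \ref{C}, the set
$$N=\big\{\Lambda\in X:\overline{\phi(\Lambda\sm\{0\})}\cap A\ne\varnothing\big\}$$
is $b_0$-negligible for some $b_0$.
\end{proposition}

\begin{proof}
Fix $s$ with $\dim A<s<1$. Suppose first that $A\subset[-M+2,M-2]$. Let $\eta$ be as in Lemma \ref{L:vol}, and fix
$$0<\eps<\min\{1,\ \eta(1-s)/e\}.$$
Given $\tau\in(0,1)$, cover $A$ by open intervals that meet $A$, whose lengths are powers of $1/2$, and such that the sum of the $s$th powers of the lengths is at most $\tau$. Let $E_j$ be the union of the intervals of length $2^{-j}$, and let $E_j'\subset[-M,M]$ be its $2^{-j}$-neighborhood. Then $|E'_j|\le3\tau2^{-j(1-s)}$, and $E_j$ is empty unless $2^{-js}\le\tau$.

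For such $j$ and for $i\ge0$, let $Z_{ij}$ be the set of lattices containing a vector $v\in\mathcal D$ with
$$2^i\le\|v\|\le2^{i+1},\qquad\phi(v)\in E_j.$$
Put $\delta_{ij}=c_0\,2^{-j-ie}$, where $c_0=c_0(\phi)>0$ is small. An element $u\in B(\delta_{ij})$ moves such a vector $v$ by $O(c_0)$ and changes $\phi(v)$ by $O(c_02^{-j})$. So
$$uv\in\mathcal D',\qquad2^{i-2}\le\|uv\|\le2^{i+2},\qquad\phi(uv)\in E'_j.$$
By Siegel's mean value theorem \cite{Si}, the measure of the set of lattices with a nonzero vector in a Borel set is at most the volume of that set. Lemma \ref{L:vol} therefore shows that $Z_{ij}$ is $(p_{ij},\delta_{ij})$-small with
$$p_{ij}=C_M\big(3\tau\,2^{-j(1-s)-i}\big)^\eta+\delta_{ij}^D.$$
By the choice of $\eps$,
$$\sum_{i,j}p_{ij}\delta_{ij}^{-\eps}\ll\tau^\eta\sum_{i,j\ge0}2^{-j(\eta(1-s)-\eps)-i(\eta-e\eps)}+\sum_{j\,:\,2^{-js}\le\tau}2^{-j(D-\eps)}\longrightarrow0$$
as $\tau\to0$. Pair every $Z_{ij}$ with every $f^k$, $k\in\ZZ$. By \eqref{E:lac}, the resulting family has $\sigma\to0$ as $\tau\to0$.

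Let $N_0$ be the set of lattices with a nonzero vector in $V_0$. It is a countable union of submanifolds of positive codimension, so $\dim N_0<D-\eps$. Since $N_0$ is disjoint from $E(f,N_0)$, it is $(\kappa/\eps)$-negligible by Proposition \ref{P:negl}(1).

Let $\Lambda\in N\sm N_0$. As $\bigcup_jE_j$ is an open set containing $A$, some nonzero $v\in\Lambda$ has $\phi(v)\in E_j$ for some $j$. Choose $k\in\ZZ$ with $f^kv\in\mathcal D$. Then $\|f^kv\|\ge1$ and $\phi(f^kv)=\phi(v)$, so $f^k\Lambda\in Z_{ij}$ for some $i$. Theorem \ref{T:main}, with $\tau\to0$, now shows that $N\sm N_0$ is $(\kappa/\eps)$-negligible. Hence so is $N$.

If $\phi$ is homogeneous, then $\eps$ does not depend on $M$. Writing $A$ as a countable union of bounded sets and applying (N1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{P:forms} and (N3), the set of $g\in\SL_n(\RR)$ with $g\ZZ^n\notin N$ is thick. The set in the theorem is its image under the surjective submersion $g\mapsto\phi\circ g$, so it is thick by the remark in \S\ref{S:geo}.
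\end{proof}

By (N1) and (N2), Proposition \ref{P:forms} also gives a thick set of lattices on which finitely many logarithmic polynomials, with unrelated symmetry groups, have the prescribed gaps at the same time.

\end{document}
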